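# A short proof of exponential relaxation for the boson and fermion Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold, Pirner and Toshpulatov proved that solutions of the inhomogeneous Fokker–Planck equation for bosons or fermions converge exponentially to equilibrium if they start between two equilibria. We give a short, self-contained proof. One entropy identity yields both the maximum principle and the dissipation estimate. Written in terms of its dissipative flux, the equation is linear with constant coefficients, so hypocoercivity reduces to a scalar damped ODE. The proof also removes the positive lower bound on the initial datum and gives constants in closed form.

## 1. The result

Let $\kappa=1$ (bosons) or $\kappa=-1$ (fermions), and let $d\ge1$. Put $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $\Omega=\mathbb T^d\times\mathbb R^d$. We study

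$$
\partial_tf+p\cdot\nabla_xA(f)=\operatorname{div}_pJ,\qquad A(s):=s(1+\kappa s),\qquad J:=\nabla_pf+pA(f). \tag{1}
$$

An integral without a stated domain is over $\Omega$. Set

$$
M(p)=(2\pi)^{-d/2}e^{-|p|^2/2},\qquad F_\beta=\frac{\beta M}{1-\kappa\beta M},\qquad \|u\|^2=\int\frac{|u|^2}{M}.
$$

The functions $F_\beta$ are the equilibria of (1). As in [1], a *weak solution* with datum $f_0$ is a function $f\in C([0,\infty);L^1\cap L^2(\Omega))$ such that

$$
\int_0^\infty\!\!\int\Big(f\,(\partial_t\varphi+\Delta_p\varphi)+A(f)\,p\cdot(\nabla_x\varphi-\nabla_p\varphi)\Big)+\int f_0\,\varphi|_{t=0}=0
$$

for all $\varphi\in C_c^\infty([0,\infty)\times\Omega)$.

**Theorem.** *Let $0\le\beta_-\le\beta_+$ and $z=(2\pi)^{-d/2}\beta_+$, with $z<1$ if $\kappa=1$. Suppose that $F_{\beta_-}\le f_0\le F_{\beta_+}$ a.e. Let $f_\infty=F_{\beta_\infty}$ be the equilibrium with the same mass as $f_0$. Let $f$ be a weak solution with*

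$$
\nabla_xf,\ \nabla_pf\in L^2_{\rm loc}\big([0,\infty);L^1\cap L^2(\Omega)\big). \tag{2}
$$

*Then mass is conserved, and for every $t\ge0$,*

$$
F_{\beta_-}\le f(t)\le F_{\beta_+}\quad\text{a.e.}, \tag{3}
$$

$$
\|f(t)-f_\infty\|\le\sqrt{2\Lambda}\;e^{-t/(128\Lambda^5)}\,\|f_0-f_\infty\|, \tag{4}
$$

*where $\Lambda=(1+z)^2$ for fermions and $\Lambda=(1-z)^{-2}$ for bosons.*

The number $\beta_\infty\in[\beta_-,\beta_+]$ exists and is unique because $\beta\mapsto\int F_\beta$ is continuous and strictly increasing. As in [1], the existence of the solution is a hypothesis.

### Previous results

Neumann and Sparber [10] proved exponential convergence for data close to equilibrium in a Sobolev norm. Luo and Zhang [8] obtained algebraic rates near equilibrium in the whole space.

The theorem for $\beta_->0$, with computable constants depending on both $\beta_-$ and $\beta_+$, is due to Arnold, Pirner and Toshpulatov [1, Theorem 2.1]. Theirs is the only earlier proof I know. It has three stages.

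1. Commutator estimates give mass conservation and $L^1$-contraction, and hence (3).
2. A second limiting argument gives the dissipation of the logarithmic entropy. By a generalized logarithmic Sobolev inequality, this controls the distance from $f$ to its nonlinear projection on the local equilibria.
3. Following the $L^2$ method of Hérau [7] and Dolbeault, Mouhot and Schmeiser [5], the entropy is corrected by a cross term built from the momentum and the solution of a Poisson equation. Its derivative is estimated through the moment equations.

Since then, Carrillo, Koo and Song [4] have used the same cross term for kinetic equations with porous medium diffusion and linear transport. Toshpulatov [11] has proved well-posedness for entropy solutions of the fermionic equation in the whole space.

### What is new

- **Stages 1 and 2 become one identity** (Lemma 1), used twice, together with the Gaussian Poincaré inequality. No commutator estimate, $L^1$-contraction, nonlinear projection or logarithmic Sobolev inequality is needed.
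- **Stage 3 becomes one scalar ODE**, obtained by testing (1) against a plane wave. There is no Poisson equation or moment system. The corrector is a sum of squares, so positivity of the Lyapunov functional is automatic.
- **The statement is stronger.** Vacuum is allowed, since $\beta_-$ may be $0$, and the constants depend only on $\kappa$ and $z$.

Some ingredients have precedents. Entropies built from a monotone function of $f/(M(1-f))$ are known for fermionic scattering models; see [9]. They are akin to the adapted entropies of Audusse and Perthame [2]. Treating hypocoercivity one spatial Fourier mode at a time is standard; see, for example, [6]. The dissipative flux is used to estimate the stress tensor in [4].

Apart from basic real analysis, we use only the classical Gaussian Poincaré inequality [3, §4.1]: for bounded $u\in H^1_{\rm loc}(\mathbb R^d)$,

$$
\int_{\mathbb R^d}|u-\bar u|^2M\,dp\le\int_{\mathbb R^d}|\nabla u|^2M\,dp,\qquad \bar u:=\int_{\mathbb R^d}uM\,dp. \tag{5}
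$$

By (2) and continuity in time, the weak formulation gives

$$
\int\big(f(t)-f_0\big)\phi=\int_0^t\!\!\int\big(A(f)\,p\cdot\nabla_x\phi-J\cdot\nabla_p\phi\big) \tag{6}
$$

for all $t\ge0$ and $\phi\in C_c^\infty(\Omega)$. For $R\ge1$ we use the cutoff $\chi_R(p)=\chi(|p|/R)$, where $\chi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$.

## 2. One entropy identity

We multiply (1) by a function of $(p,f)$ that is constant on each equilibrium.

Fix $\alpha_-<0$ and $\alpha_+>\beta_+$ with $\kappa\alpha_\pm M(0)<1$. On $[\alpha_-,\alpha_+]$ the map $\beta\mapsto F_\beta(p)$ is smooth and strictly increasing. Its inverse is

$$
b(p,s)=\frac{s}{M(1+\kappa s)},\qquad\text{with}\qquad \partial_sb=\frac1{M(1+\kappa s)^2},\qquad \nabla_pb=pA(s)\,\partial_sb .
$$

Let $\theta$ be a smooth nondecreasing function on $[\alpha_-,\alpha_+]$, constant near each endpoint, with $\theta(\beta_\infty)=0$. Define

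$$
\psi(p,s)=\theta(b(p,s))\qquad\text{for }F_{\alpha_-}(p)\le s\le F_{\alpha_+}(p).
$$

Extend $\psi$ by $\theta(\alpha_-)$ for smaller $s$ and by $\theta(\alpha_+)$ for larger $s$. Then $\psi$ is smooth and bounded on $\mathbb R^d\times\mathbb R$. The derivative $\partial_s\psi$ is nonnegative and vanishes for large $|s|$. Moreover $\nabla_p\psi=pA(s)\,\partial_s\psi$, so

$$
h:=\psi(p,f)\qquad\text{satisfies}\qquad\nabla_ph=\partial_s\psi(p,f)\,J. \tag{7}
$$

Finally put

$$
\Psi(p,s)=\int_{f_\infty(p)}^s\psi(p,r)\,dr .
$$

Since $\psi(p,f_\infty)=0$, we have $0\le\Psi(p,s)\le C|s-f_\infty(p)|$. In particular $\Psi(p,f(t))$ is integrable.

**Lemma 1.** *For every such $\theta$ and every $t\ge0$,*

$$
\int\Psi(p,f(t))+\int_0^t\!\!\int\partial_s\psi(p,f)\,|J|^2=\int\Psi(p,f_0). \tag{8}
$$

*Proof.* Formally, (8) is (1) multiplied by $h$ and integrated. We justify this without assuming that $f$ is bounded or nonnegative.

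We use the chain rule in the following form. If $u\in H^1(\Omega)$ and $G(p,s)$ is smooth with

$$
|G|+|\nabla_pG|+|\partial_sG|^2\le C(1+s^2)\quad\text{locally uniformly in }p,
$$

then $G(p,u)\in W^{1,1}_{\rm loc}$ and its derivatives are given by the usual formula. This follows by approximating $u$ in $H^1$ by smooth functions. By (2), it applies to $u=f(t)$ for a.e. $t$.

Taking $G=A$, we can write (1) as $\partial_tf=\Delta_pf+S$, where

$$
S=\operatorname{div}_p(pA(f))-p\cdot\nabla_xA(f)\in L^1_{\rm loc}([0,\infty)\times\Omega).
$$

Mollify in $(x,p)$. By (6), the mollification $f^\delta$ is absolutely continuous in time and $\partial_tf^\delta=\Delta_pf^\delta+S^\delta$. Hence

$$
\Big[\int\chi_R\Psi(p,f^\delta)\Big]_0^t=\int_0^t\!\!\int\Big(S^\delta\chi_R\,\psi(p,f^\delta)-\nabla_pf^\delta\cdot\nabla_p\big[\chi_R\,\psi(p,f^\delta)\big]\Big).
$$

On $(0,t)\times\mathbb T^d\times\{|p|\le2R\}$ we have $S^\delta\to S$ in $L^1$ and $\nabla_pf^\delta\to\nabla_pf$ in $L^2$, and $f^\delta\to f$ a.e. along a subsequence. Also $f^\delta\to f$ in $L^1(\Omega)$ at each time. Since $\psi$ and its first derivatives are bounded for $|p|\le2R$, the identity holds with $\delta$ removed.

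Now apply the chain rule with $G=\chi_R\,p\int_0^sA'(r)\psi(p,r)\,dr$. It shows that $\chi_Rh\,p\cdot\nabla_xA(f)$ is an $x$-divergence, so its integral is zero. With $G=\chi_R\,pA(s)\psi(p,s)$, it lets us integrate the other part of $S$ by parts. Using (7), we get

$$
\Big[\int\chi_R\Psi(p,f)\Big]_0^t=-\int_0^t\!\!\int J\cdot\nabla_p(\chi_Rh)=-\int_0^t\!\!\int\Big(\chi_R\,\partial_s\psi(p,f)\,|J|^2+h\,J\cdot\nabla\chi_R\Big).
$$

Since $(1+|p|)|\nabla\chi_R|\le C\,\mathbf 1_{|p|\ge R}$, we have

$$
|h\,J\cdot\nabla\chi_R|\le C\big(|\nabla_pf|+|f|+f^2\big)\mathbf 1_{|p|\ge R},
$$

and the integral of this tends to $0$ as $R\to\infty$. The other terms converge monotonically, which gives (8). ∎

### First use: the bounds (3)

Choose $\theta$ vanishing exactly on $[\beta_-,\beta_+]$. Then $\Psi(p,s)=0$ if and only if $F_{\beta_-}(p)\le s\le F_{\beta_+}(p)$. The right side of (8) is zero, so $\Psi(p,f(t))=0$ a.e. This is (3).

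### Second use: dissipation

From now on choose $\theta$ with

$$
\theta(\beta)=\sigma(\beta-\beta_\infty)\quad\text{on }[0,\beta_+],
$$

where $\sigma=1$ for fermions and $\sigma=\Lambda$ for bosons. Let $0\le s\le F_{\beta_+}(p)$. Then $1+\kappa s$ lies in $[(1+z)^{-1},1]$ for fermions and in $[1,(1-z)^{-1}]$ for bosons. In both cases

$$
1\le M\,\partial_s\psi(p,s)=\frac{\sigma}{(1+\kappa s)^2}\le\Lambda. \tag{9}
$$

Put

$$
g=f-f_\infty,\qquad \rho=\int_{\mathbb R^d}g\,dp,\qquad H=2\int\Psi(p,f).
$$

By (3), $|g|\le CM$, so $\|g\|$ is bounded in time. By (8), $H$ is absolutely continuous. Integrating (9) twice from $f_\infty$ to $f$, and inserting (9) in (8), we obtain

$$
\|g\|^2\le H\le\Lambda\|g\|^2,\qquad H'\le-2\|J\|^2\quad\text{for a.e. }t. \tag{10}
$$

In particular $\|J\|^2$ is integrable in time.

**Lemma 2.** *For a.e. $t$,*

$$
\|g\|\le\Lambda\big(\|J\|+\|\rho\|_{L^2(\mathbb T^d)}\big).
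$$

*Proof.* Integrating (9) once gives $g^2/M\le gh$ and $M|h|\le\Lambda|g|$. By (7) and (9), $M|\nabla_ph|\le\Lambda|J|$. Let $\bar h=\int_{\mathbb R^d}hM\,dp$. Then Cauchy–Schwarz and (5) give

$$
\begin{aligned}
\|g\|^2\le\int gh&=\int g\,(h-\bar h)+\int_{\mathbb T^d}\rho\,\bar h\,dx\\
&\le\|g\|\,\|M\nabla_ph\|+\|\rho\|_{L^2}\,\|Mh\|\\
&\le\Lambda\|g\|\big(\|J\|+\|\rho\|_{L^2}\big).\qquad∎
\end{aligned}
$$

## 3. One scalar ODE

Substituting $pA(f)=J-\nabla_pf$ in the transport term turns (1) into

$$
\partial_tg-\operatorname{div}_x\nabla_pg=\operatorname{div}_pJ-\operatorname{div}_xJ .
$$

The nonlinearity now appears only through $J$, which (10) controls.

For $k\in2\pi\mathbb Z^d$ and $\eta\in\mathbb R^d$, write

$$
u_k(p)=\int_{\mathbb T^d}u\,e^{-ik\cdot x}dx,\qquad \hat u(k,\eta)=\int_{\mathbb R^d}u_k(p)\,e^{-i\eta\cdot p}dp .
$$

Parseval's identity gives $\|u\|^2=\sum_k\|u_k\|^2$. We have $|e^{-i\eta\cdot p}-1|\le|\eta\cdot p|$ and $\int_{\mathbb R^d}(\eta\cdot p)^2M\,dp=|\eta|^2$. So Cauchy–Schwarz gives

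$$
|\hat u(k,\eta)|\le\|u_k\|,\qquad|\hat u(k,\eta)-\hat u(k,0)|\le|\eta|\,\|u_k\|. \tag{11}
$$

Take $\phi=\chi_R\,e^{-i(k\cdot x+\eta\cdot p)}$ in (6) and let $R\to\infty$. This is allowed because $pA(f)$ and $J$ are integrable on $(0,t)\times\Omega$, by (2) and (3). We have $\widehat{pA(f)}=\hat J-i\eta\hat f$. Also $k\hat f=k\hat g$, because $f_\infty$ does not depend on $x$. Thus $\hat g(k,\eta)$ is locally absolutely continuous in time, and

$$
\frac d{dt}\hat g(k,\eta)+(k\cdot\eta)\,\hat g(k,\eta)=i(\eta-k)\cdot\hat J(k,\eta). \tag{12}
$$

For $k=\eta=0$ this is conservation of mass, so $\hat g(0,0)=0$ at all times.

By Lemma 2, it remains to control $\rho$, whose Fourier coefficients are $\hat g(k,0)$. These are not damped in (12), but they become damped once $\eta$ is moved slightly in the direction of $k$. So define

$$
\varepsilon=\frac1{2\Lambda},\qquad a_k=\hat g\Big(k,\varepsilon\frac k{|k|}\Big)\quad(k\ne0),\qquad |a|^2=\sum_{k\ne0}|a_k|^2,\qquad N=\sum_{k\ne0}\frac{\varepsilon}{|k|}\,|a_k|^2 .
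$$

Since $\varepsilon\le|k|$ for $k\neq0$, (11) gives $0\le N\le|a|^2\le\|g\|^2$.

**The quantities $J$ and $a$ control $g$.** By Parseval, $\hat g(0,0)=0$ and (11),

$$
\|\rho\|_{L^2}\le|a|+\varepsilon\|g\|.
$$

Insert this in Lemma 2 and absorb the last term, using $\Lambda\varepsilon=\frac12$. This gives

$$
\varepsilon\|g\|\le\|J\|+|a|. \tag{13}
$$

**The coefficients $a_k$ are damped.** For $\eta=\varepsilon k/|k|$ we have $k\cdot\eta=\varepsilon|k|$ and $|\eta-k|\le|k|$. By (11) and (12),

$$
\big|a_k'+\varepsilon|k|\,a_k\big|\le|k|\,\|J_k\|.
$$

Hence

$$
\frac{\varepsilon}{|k|}\frac d{dt}|a_k|^2\le-2\varepsilon^2|a_k|^2+2\varepsilon|a_k|\,\|J_k\|\le-\varepsilon^2|a_k|^2+\|J_k\|^2 .
$$

In the same way, the absolute value of the left side is at most $3\varepsilon^2|a_k|^2+\|J_k\|^2$. The sum of these bounds over $k$ is locally integrable in time. So $N$ is locally absolutely continuous and may be differentiated term by term:

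$$
N'\le-\varepsilon^2|a|^2+\|J\|^2. \tag{14}
$$

**Conclusion.** Let $E=H+N$. By (10) and $0\le N\le\|g\|^2$,

$$
\|g\|^2\le E\le2\Lambda\|g\|^2=\varepsilon^{-1}\|g\|^2 .
$$

By (10), (14) and (13), for a.e. $t$,

$$
E'\le-\|J\|^2-\varepsilon^2|a|^2\le-\frac{\varepsilon^2}2\big(\|J\|+|a|\big)^2\le-\frac{\varepsilon^4}2\|g\|^2\le-\frac{\varepsilon^5}2E .
$$

Therefore

$$
\|g(t)\|^2\le E(t)\le e^{-\varepsilon^5t/2}E(0)\le2\Lambda\,e^{-\varepsilon^5t/2}\,\|g(0)\|^2
$$

for all $t\ge0$. Since $\varepsilon^5/4=1/(128\Lambda^5)$, this is (4). The theorem is proved. ∎

**Remark.** On a torus of side $L$, normalize $dx$ to have total mass one and take $\varepsilon=\min\{1/(2\Lambda),\,2\pi/L\}$. The same proof gives (4) with the rate $\varepsilon^5/4$.

## References

1. A. Arnold, M. Pirner, G. Toshpulatov, *Long time behavior of Fokker-Planck equations for bosons and fermions*, arXiv:2601.17594 (2026).
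2. E. Audusse, B. Perthame, *Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies*, Proc. Roy. Soc. Edinburgh Sect. A 135 (2005).
3. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
4. J. A. Carrillo, D. Koo, S. Song, *Conditional hypocoercivity for nonlinear kinetic Fokker–Planck equations*, arXiv:2607.26616 (2026).
5. J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).
6. R. Duan, *Hypocoercivity of linear degenerately dissipative kinetic equations*, Nonlinearity 24 (2011).
7. F. Hérau, *Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation*, Asymptot. Anal. 46 (2006).
8. L. Luo, X. Zhang, *Global classical solutions for quantum kinetic Fokker-Planck equations*, Acta Math. Sci. Ser. B 35 (2015).
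9. L. Neumann, C. Schmeiser, *Convergence to global equilibrium for a kinetic fermion model*, SIAM J. Math. Anal. 36 (2005).
10. L. Neumann, C. Sparber, *Stability of steady states in kinetic Fokker-Planck equations for bosons and fermions*, Commun. Math. Sci. 5 (2007), 765–777.
11. G. Toshpulatov, *Well-posedness for the spatially inhomogeneous Fermi-Dirac-Fokker-Planck equation*, arXiv:2610.16700 (2026).
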